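\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\rate}{\mathrm{rate}}

\begin{document}

\title{Exact Rates of Runlength-Limited Subcodes of Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many codewords of a Reed-Muller (RM) code of rate $R$ obey the $(d,\infty)$-runlength limited (RLL) constraint, whose noiseless capacity is denoted by $\kappa_d$. For $d=1$, Rameshwar and Kashyap placed the asymptotic rate of this subcode between $\max(R/2,R-3/8)$ and $\min(7R/8,\kappa_1)$. We prove that the rate is exactly $\max(R/2,R-1+\kappa_1)$, for every $R\in(0,1)$. For general $d$, we give a lower bound that is at least $\max(R/(d+1),R-1+\kappa_d)$, and show that it is exact on an explicit interval of high rates. An upper bound valid at all rates shows that, for fixed $R$, the subcode rate is of order $1/d$. We also show that the best rate of a linear $(d,\infty)$-RLL subcode is $R/(d+1)$ for every $d$, and that no ordering of the coordinates does better. Over input-constrained symmetric channels, the subcodes achieve rates larger than that of the two-stage scheme of Rameshwar and Kashyap.
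\end{abstract}

\begin{IEEEkeywords}
Reed-Muller codes, constrained subcodes, runlength-limited sequences, erasure channel
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{M}{any} storage and communication systems need codewords that both avoid certain patterns and withstand random noise. A standard example of the first requirement is the $(d,\infty)$-runlength limited (RLL) constraint, under which any two $1$s have at least $d$ $0$s between them (see \cite{MRS}). The exponential growth rate $\kappa_d$ of the number of such words is the noiseless capacity of the constraint.

One way to meet both requirements is to take a good linear code and retain only its constrained codewords. Reed-Muller (RM) codes are natural candidates, since they achieve the capacity of the binary erasure channel (BEC) \cite{Kudekar} and of every binary-input memoryless symmetric (BMS) channel \cite{RP,AS}. A subcode can be decoded with the decoder of the parent code, so the question that remains is one of counting: what is the rate of the set of $(d,\infty)$-RLL codewords in an RM code of rate $R$? We answer this question at all rates for $d=1$, and at high rates for every $d$.

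\subsection{Prior Art}
Rameshwar and Kashyap \cite{RK} studied this problem for lexicographically ordered RM codes. They constructed linear $(d,\infty)$-RLL subcodes of rate $R\cdot2^{-\lceil\log_2(d+1)\rceil}$. They also bounded the rate of linear subcodes by $R/(d+1)$, for lexicographic and Gray orderings and for almost all other orderings. For $d=1$ and subcodes that need not be linear, they proved the lower bound $R-3/8$ and, for one particular sequence of RM codes, the upper bound $\min(7R/8,\kappa_1)$. Upper bounds for non-linear subcodes with $d\geq2$ were left open.

Later work gave Fourier-analytic \cite{RK2} and sampling-based \cite{RJK} methods for computing or estimating the sizes of these subcodes at finite blocklengths. Pfister, Kashyap, Chamberland, and Reeves \cite{PKCR} proved that randomly scrambled RM codes achieve the symmetric capacity of a class of finite-state channels. That result concerns uniform inputs and does not count constrained codewords. To our knowledge, the asymptotic bounds of \cite{RK} have not been improved.

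A useful benchmark comes from Patapoutian and Kumar \cite{PK}. By averaging, \emph{some coset} of any linear code of rate $R$ has a constrained subcode of rate at least $R-1+\kappa_d$. The argument does not identify the coset.

\subsection{Our Contributions}
Our main result is that the $(1,\infty)$-RLL subcodes of any sequence of RM codes of rate $R$ have rate exactly $\max(R/2,R-1+\kappa_1)$. For every $d$, we determine the rate when $R$ is close to $1$, give upper and lower bounds at the remaining rates, and settle the linear case.

The proofs view an RM codeword as an array whose rows are shorter RM codewords. This interleaving property is standard, and is also central in \cite{PKCR}. For the lower bounds, we show that among the cosets of an interleaved RM code, the code itself has the most constrained words. The argument is a repeated use of the Cauchy-Schwarz inequality, as in the work of Gowers \cite{Gowers} and in the chessboard estimates of statistical mechanics \cite{FILS}.

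For the upper bounds, we replace the constraint by random erasures, one column at a time. The idea of a coordinatewise comparison with the BEC is due to Samorodnitsky \cite{Sam1,Sam2}, who used it to bound weight distributions. The new step for $d=1$ is to apply such a comparison to the \emph{spectral norm} of the disjointness matrix of a linear code. This gives a bound that is tight on both branches of the formula.

Section \ref{sec:prelim} sets up notation and background, and Section \ref{sec:main} states the results. Lower bounds are proved in Section \ref{sec:lb} and upper bounds in Section \ref{sec:ub}. Section \ref{sec:conc} describes what remains open.

\section{Notation and Preliminaries}
\label{sec:prelim}
\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, which is empty if $n\leq0$. The logarithm $\log$ and the entropy $H(\cdot)$ are to the base $2$. A binary word is identified with its support, so that $\mathbf a\subseteq E$ means that $\mathbf a$ vanishes outside $E$, and $|\mathbf a|$ is its weight. The Euclidean norm of a vector and the spectral norm of a matrix are both written $\|\cdot\|$.

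For a binary linear code $\D$ of length $n$ and a set $E\subseteq[n]$, let $\D(E):=\{\mathbf u\in\D:\mathbf u\subseteq E\}$. For $s\in[0,1]$, define
\[
\Delta_s(\D):=\E[\dim\D(E)],
\]
where $E$ contains each coordinate independently with probability $s$.

\subsection{Constrained Words With Restricted Support}
Fix $d\geq1$. For $I\subseteq[B]$, let $S_d(I)$ be the set of $(d,\infty)$-RLL words of length $B$ supported in $I$. Then $\kappa_d=\lim_{B\to\infty}\frac1B\log|S_d([B])|$, and $\lambda=2^{\kappa_d}$ satisfies $\lambda^{-1}+\lambda^{-(d+1)}=1$ (see \cite{MRS}). In particular, $\kappa_1=\log\varphi\approx0.6942$, where $\varphi=(1+\sqrt5)/2$. We set $\kappa_0:=1$.

\begin{definition}
For $s,R\in[0,1]$, let
\[
g_B(s):=\max_{I\subseteq[B]}\bigl(\log|S_d(I)|-s|I|\bigr),\qquad L_d(R):=\lim_{B\to\infty}\frac{g_B(1-R)}{B}.
\]
\end{definition}

Cutting a word in two shows that $g_{B+B'}\leq g_B+g_{B'}$, so the limit exists. Joining two words by $d$ $0$s shows that $g_{B+d+B'}\geq g_B+g_{B'}$. Iterating these inequalities gives
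\begin{equation}
\label{eq:g}
B\,L_d(1-s)\leq g_B(s)\leq(B+d)\,L_d(1-s).
\end{equation}

\begin{lemma}
\label{lem:L}
For $R\in[0,1]$,
\begin{align}
L_d(R)&\geq\frac{\ell}{d+1}\,(R-1+\kappa_{\ell-1}),&&1\leq\ell\leq d+1,\label{eq:L1}\\
L_d(R)&\geq\frac{\log(\ell+1)-\ell(1-R)}{d+\ell},&&\ell\geq1.\label{eq:L2}
\end{align}
\end{lemma}
\begin{proof}
Let $I=\{i_1<i_2<\cdots\}$ consist of the first $\ell$ positions of each period of length $d+1$. Then $i_q-i_p\geq d+1$ exactly when $q-p\geq\ell$. So $S_d(I)$ is in bijection with the $(\ell-1,\infty)$-RLL words of length $|I|$, which gives \eqref{eq:L1}. For \eqref{eq:L2}, use $|S_d([\ell])|\geq\ell+1$ and \eqref{eq:g} with $B=\ell$.
\end{proof}

Observe that
\[
L_d(R)+1-R=\lim_{B\to\infty}\frac1B\max_{I\subseteq[B]}\bigl(\log|S_d(I)|+(1-R)(B-|I|)\bigr).
\]
This function of $R$ is $1$-Lipschitz and non-increasing. It is at least $1$ at $R=0$ and equals $\kappa_d$ at $R=1$. Hence there is a threshold $R_d\in(0,1]$ such that $L_d(R)=R-1+\kappa_d$ for $R\geq R_d$, and $L_d(R)>R-1+\kappa_d$ for $R<R_d$. We define
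\[
R_d^+:=\log\bigl(1+2^{R_d-1}\bigr).
\]
In Appendix \ref{app:threshold}, we show that
\begin{equation}
\label{eq:threshold}
R_d^+\leq\log\bigl(2-2^{-(2d+1)\kappa_d}\bigr)<1.
\end{equation}

\subsection{Reed-Muller Codes: Channel Performance and Interleaving}
The code $\RM(m,r)$ consists of the evaluation vectors of the polynomials in $\F[x_1,\ldots,x_m]$ of degree at most $r$. Its dimension is $\sum_{i\leq r}\binom mi$. The points of $\F^m$ are listed in lexicographic order, unless stated otherwise. Throughout, $\{\C_m=\RM(m,r_m)\}_{m\geq1}$ is an arbitrary sequence with $\rate(\C_m)\to R\in(0,1)$. We use the following known results.

\begin{theorem}[\cite{Kudekar}]
\label{thm:bec}
If $s<1-R$, the expected fraction of coordinates of $\C_m$ that bitwise maximum a-posteriori (MAP) decoding fails to recover over the $\mathrm{BEC}(s)$ tends to $0$.
\end{theorem}

When the set $E$ is erased, the unrecovered coordinates form the support of $\C_m(E)$, and there are at least $\dim\C_m(E)$ of them. Therefore
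\begin{equation}
\label{eq:bec}
\Delta_s(\C_m)=o(2^m)\qquad\text{for every fixed }s<1-R.
\end{equation}

\begin{theorem}[\cite{AS}; see \cite{RP} for bit errors]
\label{thm:bms}
Over a BMS channel of capacity $C>R$, the block error probability of $\C_m$ under block-MAP decoding tends to $0$.
\end{theorem}

Fix $k\geq1$, and put $B=2^k$ and $n=2^{m-k}$. We write a word of length $2^m$ as a $B\times n$ array whose $j$th column is the $j$th block of $B$ consecutive symbols. Each row corresponds to one assignment of the last $k$ variables. For large $m$, define
\[
\D_m^+:=\RM(m-k,r_m),\qquad\D_m^-:=\RM(m-k,r_m-k).
\]

\begin{lemma}
\label{lem:array}
Every row of a codeword of $\C_m$ lies in $\D_m^+$. Every array with all its rows in $\D_m^-$ is a codeword of $\C_m$. The rates of $\D_m^+$ and $\D_m^-$ both tend to $R$.
\end{lemma}
\begin{proof}
Fixing variables does not increase the degree, which gives the first claim. The indicator of an assignment of $k$ variables has degree $k$, which gives the second. Thus $\rate(\D_m^-)\leq\rate(\C_m)\leq\rate(\D_m^+)$. The outer two rates differ by at most $k\,2^{-(m-k)}\max_i\binom{m-k}{i}=O(k/\sqrt{m-k})$.
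\end{proof}

In particular, \eqref{eq:bec} holds for the sequence $\{\D_m^+\}$ as well.

\section{Main Results}
\label{sec:main}
The rate of the largest $(d,\infty)$-RLL subcode of $\C_m$ is
\[
\rho_m^{(d)}:=2^{-m}\log\bigl|\C_m\cap S_d([2^m])\bigr|.
\]

\subsection{Rates of General Subcodes}
Our main theorem settles the case $d=1$.

\begin{theorem}
\label{thm:one}
For every $R\in(0,1)$ and every sequence of RM codes of rate $R$,
\[
\lim_{m\to\infty}\rho_m^{(1)}=\max\left(\frac R2,\ R-1+\kappa_1\right).
\]
\end{theorem}

The branches meet at $R=2(1-\kappa_1)\approx0.6115$. Up to this rate, the linear subcodes of \cite{RK} are optimal among all subcodes. Beyond it, the optimal rate equals the coset-averaging bound of \cite{PK}. Table \ref{tab:one} compares the theorem with the earlier bounds. The proof is completed in Section \ref{sec:ubone}.

\begin{table}[ht]
\centering
\caption{Rate of the largest $(1,\infty)$-RLL subcode of RM codes of rate $R$}
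\label{tab:one}
\begin{tabular}{l|ccccc}
$R$&0.2&0.4&0.6&0.8&0.9\\\hline
Lower bound of \cite{RK}&0.100&0.200&0.300&0.425&0.525\\
Exact rate (Theorem \ref{thm:one})&0.100&0.200&0.300&0.494&0.594\\
Upper bound of \cite{RK}&0.175&0.350&0.525&0.694&0.694
\end{tabular}
\end{table}

The next two theorems hold for all $d$. They are proved in Sections \ref{sec:lbgen} and \ref{sec:ubgen}, respectively.

\begin{theorem}
\label{thm:lb}
For every $d\geq1$ and $R\in(0,1)$,
\[
\liminf_{m\to\infty}\rho_m^{(d)}\geq L_d(R)\geq\max\left(\frac R{d+1},\ R-1+\kappa_d\right).
\]
\end{theorem}

The second inequality can be strict. For $d=2$ and $R=0.7$, the choice $\ell=2$ in \eqref{eq:L1} gives $L_2(R)>0.262$, while the maximum on the right is less than $0.252$.

\begin{theorem}
\label{thm:ub}
Let $d\geq1$ and $R\in(0,1)$.
\begin{enumerate}
\item[(a)] If $R\geq R_d^+$, then $\displaystyle\lim_{m\to\infty}\rho_m^{(d)}=R-1+\kappa_d$.
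\item[(b)] If $R\leq R_d^+$, then $\displaystyle\limsup_{m\to\infty}\rho_m^{(d)}\leq\frac R{R_d^+}\,(R_d^+-1+\kappa_d)$.
\item[(c)] For every $R$, $\displaystyle\limsup_{m\to\infty}\rho_m^{(d)}\leq\frac1{d+1}\log\frac1{1-R}$.
\end{enumerate}
\end{theorem}

By \eqref{eq:threshold}, part (a) covers all $R\geq0.890$ when $d=2$, and all $R\geq0.923$ when $d=3$. Its range is optimal up to a constant factor. Indeed, Theorem \ref{thm:lb} shows that the formula in (a) fails for $R<R_d$, and the concavity of $t\mapsto-\log\frac{1+2^{-t}}2$ on $[0,1]$ gives $1-R_d^+\geq(1-R_d)\log\frac43$.

Part (c) is useful for large $d$. Combining it with Theorem \ref{thm:lb}, and taking $\ell=\lfloor1/(1-R)\rfloor$ in \eqref{eq:L2}, we get
\[
\max\left(\frac R{d+1},\ \frac{\log\frac1{1-R}-1}{d+\frac1{1-R}}\right)\leq\liminf_{m\to\infty}\rho_m^{(d)}\leq\limsup_{m\to\infty}\rho_m^{(d)}\leq\frac{\log\frac1{1-R}}{d+1}.
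\]
For fixed $R$, the subcode rate is therefore of order $1/d$, although $\kappa_d$ is of order $(\log d)/d$.

\subsection{Rates of Linear Subcodes}
\begin{theorem}
\label{thm:lin}
For every $d\geq1$, the rate of the largest linear $(d,\infty)$-RLL subcode of $\C_m$ tends to $R/(d+1)$. Moreover, under any ordering of the coordinates, a linear $(d,\infty)$-RLL subcode of $\C_m$ has dimension at most $\rate(\C_m)\cdot\lceil2^m/(d+1)\rceil$.
\end{theorem}

This closes the gap between \cite[Thms.~III.1 and III.3]{RK} when $d+1$ is not a power of $2$, and extends \cite[Thms.~III.5 and III.6]{RK} to all orderings. The proof is in Sections \ref{sec:lblin} and \ref{sec:ublin}.

\subsection{Rates Over Input-Constrained Channels}
Over a BMS channel, the block-MAP decoder of a linear code, with ties broken uniformly, has the same error probability for every codeword. Theorems \ref{thm:bms} and \ref{thm:lb} and the continuity of $L_d$ thus give the following.

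\begin{corollary}
Consider a BMS channel with unconstrained capacity $C\in(0,1)$. Under the $(d,\infty)$-RLL input constraint, every rate below $L_d(C)$ is achieved, with vanishing block error probability, by subcodes of RM codes decoded with the block-MAP decoder of the parent code.
\end{corollary}

This improves on the rate guaranteed for the two-stage scheme of \cite[Thm.~III.7]{RK}, for all $d$ and $C$. That rate is at most $\eta:=\kappa_dC^2/(C^2+(d+1)(1-C))$. If $\eta\geq C/(d+1)$, then
\[
\kappa_d-\eta=\frac{\eta(d+1)(1-C)}{C^2}\geq\frac{1-C}C>1-C.
\]
So in all cases $\eta<\max(C/(d+1),C-1+\kappa_d)\leq L_d(C)$.

\section{Lower Bounds on Rates of Subcodes}
\label{sec:lb}
\subsection{Linear Subcodes From Interleaving}
\label{sec:lblin}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:lin}]
Fix $B=2^k>d$. Take all $B\times n$ arrays in which the rows with index divisible by $d+1$ belong to $\D_m^-$, and the other rows are zero. By Lemma \ref{lem:array}, they form a linear subcode of $\C_m$. Each column satisfies the constraint and begins with $d$ $0$s, so the whole word satisfies the constraint. The rate of the subcode tends to $\frac RB\lfloor\frac B{d+1}\rfloor$, which approaches $R/(d+1)$ as $k\to\infty$.
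\end{proof}

\subsection{Non-Linear Subcodes From a Reflection Argument}
\label{sec:lbgen}
The next proposition shows that an interleaved RM code contains at least as many constrained arrays as an average coset does.

\begin{proposition}
\label{prop:coset}
Let $\D=\RM(m,r)$ with $0\leq r\leq m$, let $n=2^m$, and let $A\subseteq\F^b$. The number of $b\times n$ arrays with all rows in $\D$ and all columns in $A$ is at least $|A|^n\,(|\D|/2^n)^b$.
\end{proposition}
\begin{proof}
View an array as a map $\F^m\to\F^b$, and define its degree to be the largest degree of its $b$ components. For any such map $y$, let
\[
N(y):=\#\{f:\ \deg f\leq r,\ f(\mathbf x)+y(\mathbf x)\in A\text{ for all }\mathbf x\in\F^m\}.
\]
The average of $N(y)$ over all $y$ is $|\D|^b(|A|/2^b)^n$. It therefore suffices to show that $y=0$ maximizes $N$.

Fix a variable $x_\ell$, and let subscripts $0$ and $1$ denote restriction to $x_\ell=0$ and $x_\ell=1$. Let $\mathcal P_t$ be the space of maps $\F^{m-1}\to\F^b$ of degree at most $t$, with $\mathcal P_{-1}=\{0\}$. Since $f=f_0+x_\ell(f_0+f_1)$, we have $\deg f\leq r$ if and only if $f_0$ and $f_1$ lie in a common coset $\Gamma\in\mathcal P_r/\mathcal P_{r-1}$. Let $N_\Gamma(w)$ be the number of $h\in\Gamma$ for which $h+w$ takes all its values in $A$. Writing $y=(y_0,y_1)$, we obtain
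\[
N(y)=\sum_\Gamma N_\Gamma(y_0)N_\Gamma(y_1)\leq\Bigl(\sum_\Gamma N_\Gamma(y_0)^2\Bigr)^{1/2}\Bigl(\sum_\Gamma N_\Gamma(y_1)^2\Bigr)^{1/2}=\sqrt{N(y_0,y_0)\,N(y_1,y_1)}.
\]
Hence, if $y$ is a maximizer, so is $(y_0,y_0)$, the map obtained from $y$ by substituting $0$ for $x_\ell$. Doing this for $\ell=1,\ldots,m$ gives a constant maximizer $y$. A constant has degree at most $r$, so the change of variable $f\mapsto f+y$ shows that $N(y)=N(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Fix $B=2^k>d$, and let $I\subseteq[B-d]$ attain the maximum in $g_{B-d}(1-R)$. Consider the $B\times n$ arrays with rows in $\D_m^-$ and columns in $S_d(I)$. They are codewords of $\C_m$ by Lemma \ref{lem:array}. They satisfy the constraint, since every column ends with $d$ $0$s. Proposition \ref{prop:coset}, applied to the rows indexed by $I$, yields
\[
\rho_m^{(d)}\geq\frac1B\Bigl(\log|S_d(I)|-|I|\bigl(1-\rate(\D_m^-)\bigr)\Bigr)\xrightarrow{m\to\infty}\frac{g_{B-d}(1-R)}B.
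\]
Letting $k\to\infty$ gives the first inequality. The second is \eqref{eq:L1} with $\ell=1$ and $\ell=d+1$.
\end{proof}

\section{Upper Bounds on Rates of Subcodes}
\label{sec:ub}
We treat linear subcodes first, then general subcodes for $d=1$, and finally general subcodes for all $d$. All three arguments use the following fact: in a binary linear space, a given coordinate equals $1$ in either none or exactly half of the vectors.

\subsection{Linear Subcodes Under Arbitrary Coordinate Orderings}
\label{sec:ublin}
The proof averages over information sets, a device also used for transitive codes in \cite{RS}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:lin}]
Let $E\subseteq\F^m$ be the support of a linear subcode that satisfies the constraint in the given ordering. Take two coordinates in $E$. Each vanishes on half of the subcode, and both vanish on the zero word, so some codeword equals $1$ in both. The two coordinates are thus at distance more than $d$ in the ordering. It follows that $|E|\leq\lceil2^m/(d+1)\rceil$.

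Let $\mathcal I$ be an information set of $\C_m$. Translations of $\F^m$ preserve $\C_m$, so every $\mathcal I+\mathbf z$ is an information set, and $\dim\C_m(E)\leq|E\cap(\mathcal I+\mathbf z)|$. The average of the right side over $\mathbf z\in\F^m$ is $\rate(\C_m)\,|E|$.
\end{proof}

\subsection{General $(1,\infty)$-RLL Subcodes}
\label{sec:ubone}
Adjacent rows of a $(1,\infty)$-RLL array have disjoint supports. For a linear code $\D$, we therefore consider the matrix $T_\D$, indexed by $\D\times\D$, whose $(\mathbf u,\mathbf v)$ entry is $1$ if $\mathbf u\cap\mathbf v=\emptyset$, and $0$ otherwise. Put $\sigma:=2\kappa_1-1\approx0.3885$, so that $\varphi^2=2^{1+\sigma}$, and let
\[
F(s):=\max\left(\frac{1-s}2,\ \kappa_1-s\right)=\begin{cases}\kappa_1-s,&0\leq s\leq\sigma,\\(1-s)/2,&\sigma\leq s\leq1.\end{cases}
\]

\begin{proposition}
\label{prop:norm}
For every binary linear code $\D$ of length $n$ and every $s\in[0,1]$,
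\[
\log\|T_\D\|\leq nF(s)+\Delta_s(\D).
\]
\end{proposition}

The proof reduces to the following inequality for $2\times2$ matrices, which is established in Appendix \ref{app:scalar}. For $a,b,c\in[0,1]$,
\begin{equation}
\label{eq:scalar}
\left\|\begin{pmatrix}a&c\\b&0\end{pmatrix}\right\|^2\leq\varphi^2\left(\frac{\alpha\beta}4\right)^\sigma,\quad\text{where }\alpha:=\max(1,a^2+b^2),\ \beta:=\max(1,a^2+c^2).
\end{equation}

To set up the reduction, define five subsets of $\{0,1\}^2$:
\[
K:=\{(0,0),(0,1),(1,0)\},\qquad Q_{ef}:=\{(u,v):u\leq e,\ v\leq f\},\quad e,f\in\{0,1\}.
\]
Suppose that each of $M_1,\ldots,M_n$ is one of these sets. Let $T[M_1,\ldots,M_n]$ be the $0$-$1$ matrix on $\D\times\D$ whose $(\mathbf u,\mathbf v)$ entry is $1$ exactly when $(u_j,v_j)\in M_j$ for all $j$. Its norm is at least $1$, because its $(\mathbf0,\mathbf0)$ entry is $1$. Note that $T_\D=T[K,\ldots,K]$.

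\begin{lemma}
\label{lem:step}
For each $s\in[0,1]$, there is a random pair $(e,f)\in\{0,1\}^2$, whose law depends only on $s$ and satisfies $\Pr[e=1]=\Pr[f=1]=s$, with the following property. Fix $j$ and the sets $M_{j'}$ for $j'\neq j$, and let $\tau(M)$ be the norm of $T[M_1,\ldots,M_n]$ when $M_j=M$. Then
\[
\log\tau(K)\leq F(s)+\E[\log\tau(Q_{ef})].
\]
\end{lemma}
\begin{proof}
If coordinate $j$ vanishes on $\D$, the five norms are equal and any law works. Assume otherwise. For $p,q\in\{0,1\}$, let $T_{pq}$ be the matrix with rows $\{\mathbf u\in\D:u_j=p\}$ and columns $\{\mathbf v\in\D:v_j=q\}$ that records whether $(u_{j'},v_{j'})\in M_{j'}$ for all $j'\neq j$. Then
\[
\tau(K)=\left\|\begin{pmatrix}T_{00}&T_{01}\\T_{10}&0\end{pmatrix}\right\|,\quad
\tau(Q_{10})=\left\|\begin{pmatrix}T_{00}\\T_{10}\end{pmatrix}\right\|,\quad
\tau(Q_{01})=\left\|\begin{pmatrix}T_{00}&T_{01}\end{pmatrix}\right\|,\quad
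\tau(Q_{00})=\|T_{00}\|=:\gamma.
\]

We first show that $\|T_{10}\|\leq\gamma$. Fix two columns $\mathbf v,\mathbf v'$, and consider the words $\mathbf u\in\D$ that are compatible with both at all coordinates other than $j$. Each such coordinate leaves $u_{j'}$ free, forces $u_{j'}=0$, or allows no value. So these words form a linear space or the empty set, and at most as many of them have $u_j=1$ as have $u_j=0$. This says that $0\leq T_{10}^{\mathsf T}T_{10}\leq T_{00}^{\mathsf T}T_{00}$ entrywise, which proves the claim. In the same way, $\|T_{01}\|\leq\gamma$.

Next, take non-negative unit left and right singular vectors for the largest singular value $\tau(K)$. Write them in blocks as $(\theta_0\xi_0,\theta_1\xi_1)$ and $(\omega_0\zeta_0,\omega_1\zeta_1)$, where $\xi_p$, $\zeta_q$, $(\theta_0,\theta_1)$, and $(\omega_0,\omega_1)$ are all non-negative unit vectors. Define
\[
a:=\frac{\xi_0^{\mathsf T}T_{00}\zeta_0}\gamma,\qquad b:=\frac{\xi_1^{\mathsf T}T_{10}\zeta_0}\gamma,\qquad c:=\frac{\xi_0^{\mathsf T}T_{01}\zeta_1}\gamma.
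\]
By the preceding paragraph, $a,b,c\in[0,1]$. Also,
\[
\tau(K)=\gamma\,(a\theta_0\omega_0+b\theta_1\omega_0+c\theta_0\omega_1)\leq\gamma\left\|\begin{pmatrix}a&c\\b&0\end{pmatrix}\right\|.
\]
On the other hand, $\tau(Q_{10})\geq\gamma$, and
\[
\tau(Q_{10})^2\geq\|T_{00}\zeta_0\|^2+\|T_{10}\zeta_0\|^2\geq\gamma^2(a^2+b^2).
\]
Thus $\tau(Q_{10})^2\geq\gamma^2\alpha$ and, similarly, $\tau(Q_{01})^2\geq\gamma^2\beta$, with $\alpha,\beta$ as in \eqref{eq:scalar}.

Suppose that $s\leq\sigma$. Since $\alpha\beta\leq4$, inequality \eqref{eq:scalar} gives $\tau(K)^2\leq\gamma^2\varphi^2(\alpha\beta/4)^s$. Taking logarithms,
\begin{equation}
\label{eq:step}
\log\tau(K)\leq\kappa_1-s+s\log\tau(Q_{10})+s\log\tau(Q_{01})+(1-2s)\log\tau(Q_{00}).
\end{equation}
This is the assertion, with $(e,f)$ equal to $(1,0)$, $(0,1)$, $(0,0)$ with probabilities $s$, $s$, $1-2s$.

Finally, suppose that $s>\sigma$, and put $t=(1-s)/(1-\sigma)$. Add $t$ times \eqref{eq:step}, taken at $\sigma$, to $1-t$ times the trivial bound $\log\tau(K)\leq\log\tau(Q_{11})$. In the resulting law, each of $e$ and $f$ equals $1$ with probability $t\sigma+1-t=s$. The constant term is $t(1-\sigma)/2=F(s)$.
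\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Apply Lemma \ref{lem:step} for $j=1,\ldots,n$ in turn, with independent pairs $(e_j,f_j)$. This gives
\[
\log\|T_\D\|\leq nF(s)+\E\bigl[\log\|T[Q_{e_1f_1},\ldots,Q_{e_nf_n}]\|\bigr].
\]
Let $E=\{j:e_j=1\}$ and $E'=\{j:f_j=1\}$. The matrix on the right is the indicator of $\D(E)\times\D(E')$, so the logarithm of its norm is $\frac12\dim\D(E)+\frac12\dim\D(E')$. Each of $E$ and $E'$ contains the coordinates independently with probability $s$. The expectation therefore equals $\Delta_s(\D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The lower bound is contained in Theorem \ref{thm:lb}. For the upper bound, fix $B=2^k$ and $s<1-R$, and let $\D=\D_m^+$. The rows of a constrained codeword of $\C_m$ are $B$ codewords of $\D$, each disjoint from the next. Hence, with $\mathbf1$ the all-ones vector indexed by $\D$,
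\[
\bigl|\C_m\cap S_1([2^m])\bigr|\leq\mathbf1^{\mathsf T}T_\D^{B-1}\mathbf1\leq2^n\|T_\D\|^B.
\]
Proposition \ref{prop:norm} now gives
\[
\rho_m^{(1)}\leq\frac1B+F(s)+\frac{\Delta_s(\D_m^+)}n.
\]
The last term tends to $0$ as $m\to\infty$, by Lemma \ref{lem:array} and \eqref{eq:bec}. Letting $k\to\infty$ and $s\uparrow1-R$, we conclude that $\limsup_m\rho_m^{(1)}\leq F(1-R)$.
\end{proof}

\subsection{General $(d,\infty)$-RLL Subcodes}
\label{sec:ubgen}
For general $d$, we carry out the comparison with erasures directly on the number of arrays. Let $A\subseteq\{0,1\}^B$ be non-empty and closed under taking subsets. Call $\mu:A\to[0,\infty)$ \emph{decreasing} if $\mu(\mathbf0)>0$ and $\mu(\mathbf a)\geq\mu(\mathbf a')$ whenever $\mathbf a\subseteq\mathbf a'$. For $E\subseteq[B]$, write $\overline\mu(E):=\sum_{\mathbf a\in A:\,\mathbf a\subseteq E}\mu(\mathbf a)$.

\begin{definition}
A pair $(s,c)\in[0,1]\times\mathbb R$ is \emph{admissible} for $A$ if, for every decreasing $\mu$, there is a random set $E\subseteq[B]$ such that $\Pr[i\in E]\leq s$ for all $i$, and
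\[
\log\overline\mu([B])\leq c+\E[\log\overline\mu(E)].
\]
\end{definition}

The law of $E$ may depend on $\mu$. Mixing two such laws shows that the admissible pairs form a convex set.

\begin{lemma}
\label{lem:block}
Let $(s,c)$ be admissible for $A$, and let $\D$ be a binary linear code of length $n$. The number $Z$ of $B\times n$ arrays with rows in $\D$ and columns in $A$ satisfies $\log Z\leq nc+B\Delta_s(\D)$.
\end{lemma}
\begin{proof}
Let $Z(E_1,\ldots,E_n)$ count those arrays in which, in addition, column $j$ is contained in $E_j$ for every $j$. Start with all $E_j=[B]$, and replace these sets by random sets, one after another.

Suppose that $E_1,\ldots,E_{j-1}$ have been chosen. Among the arrays currently counted, let $\mu(\mathbf a)$ be the number whose $j$th column is $\mathbf a$. The zero array shows that $\mu(\mathbf0)\geq1$. If all rows except row $i$ are fixed, the permitted choices for row $i$ form a linear space or the empty set, because $A$ is closed under subsets. Summing over the other rows gives $\mu(\mathbf a\cup\{i\})\leq\mu(\mathbf a)$ whenever $\mathbf a\cup\{i\}\in A$. So $\mu$ is decreasing.

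Conditionally on the earlier choices, draw $E_j$ from the law provided by admissibility. Enlarging $E_j$ cannot decrease $\overline\mu(E_j)$, so we may add elements at random until every $i$ belongs to $E_j$ with conditional probability exactly $s$. The count changes from $\overline\mu([B])$ to $\overline\mu(E_j)$. After $n$ steps,
\[
\log Z\leq nc+\E[\log Z(E_1,\ldots,E_n)]\leq nc+\sum_{i=1}^B\E\bigl[\dim\D(\{j:i\in E_j\})\bigr].
\]
For fixed $i$, the event $\{i\in E_j\}$ has probability $s$ given $E_1,\ldots,E_{j-1}$. These events are therefore independent over $j$, and each term of the sum equals $\Delta_s(\D)$.
\end{proof}

We now exhibit two admissible pairs. The first yields parts (a) and (b) of Theorem \ref{thm:ub}, and the second yields part (c).

\begin{lemma}
\label{lem:high}
Let $s_0:=1-R_d^+$. The pair $\bigl(s_0,\ (B+d)\kappa_d-s_0B\bigr)$ is admissible for $A=S_d([B])$.
\end{lemma}
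\begin{proof}
Put $t=1-R_d$, so that $L_d(1-t)=\kappa_d-t$ and $(1+2^{-t})/2=2^{-s_0}$. By \eqref{eq:g}, every $Y\subseteq[B]$ satisfies
\begin{equation}
\label{eq:void}
\log|S_d([B]\setminus Y)|\leq g_B(t)+t(B-|Y|)\leq(B+d)\kappa_d-t|Y|.
\end{equation}
Given a decreasing $\mu$, draw $X\in A$ with probability proportional to $\mu$. Then $\log\overline\mu([B])=H(X)+\E[\log\mu(X)]$. Let $p_i=\Pr[i\in X]$ and $J=\{i:p_i\leq s_0\}$. Form $E\subseteq X$ by keeping all of $X\cap J$, and keeping each $i\in X\setminus J$ with probability $s_0/p_i$. Thus $\Pr[i\in E]=\min(p_i,s_0)$.

Every subset of $E$ lies in $A$ and has $\mu$-value at least $\mu(X)$, so $\overline\mu(E)\geq2^{|E|}\mu(X)$. Consequently,
\begin{equation}
\label{eq:thin}
\log\overline\mu([B])-\E[\log\overline\mu(E)]\leq H(X)-\E|E|=H(X)-\E|X\cap J|-s_0(B-|J|).
\end{equation}
By Jensen's inequality and then \eqref{eq:void},
\begin{align*}
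H(X)-\E|X\cap J|&\leq\log\sum_{\mathbf a\in A}2^{-|\mathbf a\cap J|}=\log\Bigl(2^{-|J|}\sum_{Y\subseteq J}|S_d([B]\setminus Y)|\Bigr)\\
&\leq(B+d)\kappa_d+|J|\log\frac{1+2^{-t}}2=(B+d)\kappa_d-s_0|J|.
\end{align*}
Substituting this into \eqref{eq:thin} proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:clique}
For $s\in(0,1]$, the pair $(s,\log(1/s))$ is admissible for $A=S_d([d+1])$.
\end{lemma}
\begin{proof}
Here $A$ consists of the words of weight at most $1$. Scale $\mu$ so that $\mu(\mathbf0)=1$, and let $w_i=\mu(\{i\})\in[0,1]$ and $w=\sum_iw_i$. Let $E$ contain each $i$ independently with probability $s$, and put $W=\sum_{i\in E}w_i$. The concavity of $z\mapsto z^{w_i}$ gives
\[
\E\left[\frac1{1+W}\right]=\int_0^1\prod_i(1-s+sz^{w_i})\,dz\leq\int_0^1(1-s+sz)^w\,dz\leq\frac1{s(1+w)}.
\]
Since $\overline\mu([d+1])=1+w$ and $\overline\mu(E)=1+W$, the claim follows from Jensen's inequality.
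\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
Fix $B=2^k$ and $0<s<1-R$. Every constrained codeword of $\C_m$ has its rows in $\D_m^+$ and its columns in $A=S_d([B])$.

The choice $E=[B]$ shows that $(1,0)$ is admissible for $A$. The choice $E=\emptyset$ shows that $(0,(B+d)\kappa_d)$ is admissible, since $\overline\mu([B])\leq|A|\mu(\mathbf0)$, and $\log|A|\leq(B+d)\kappa_d$ by \eqref{eq:void}. Let $U$ be the piecewise linear function through the points
\[
(0,\kappa_d),\qquad(s_0,\kappa_d-s_0),\qquad(1,0).
\]
By Lemma \ref{lem:high} and convexity, $(s,BU(s)+d\kappa_d)$ is admissible. Lemma \ref{lem:block} and \eqref{eq:bec} then give $\limsup_m\rho_m^{(d)}\leq U(s)+d\kappa_d/B$. Letting $k\to\infty$ and $s\uparrow1-R$, we obtain the bound $U(1-R)$. This proves (b) and, together with Theorem \ref{thm:lb}, also (a).

For (c), split the rows into $\lfloor B/(d+1)\rfloor$ groups of $d+1$ consecutive rows, with at most $d$ rows left over. Bound the number of possibilities for each group by Lemmas \ref{lem:block} and \ref{lem:clique}, and for each leftover row by $2^n$. This gives
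\[
\rho_m^{(d)}\leq\frac{\log(1/s)}{d+1}+\frac{\Delta_s(\D_m^+)}n+\frac dB,
\]
and the same limits complete the proof.
\end{proof}

\begin{remark}
The proofs of the upper bounds in Theorems \ref{thm:one} and \ref{thm:ub} use only the linearity and the erasure performance of the row code. For large $d$, these properties cannot give the bound $L_d(R)$ at all rates. To see this, let $\mathcal U$ and $\mathcal V$ be RM codes of length $n/2$ with rates tending to $15/16$ and $9/16$. Combine them by one polarization step \cite{Arikan} into $\D=\{(\mathbf u,\mathbf u+\mathbf v):\mathbf u\in\mathcal U,\mathbf v\in\mathcal V\}$, whose rate tends to $3/4$. If $E_1$ and $E_2$ are the parts of $E$ in the two halves, then
\[
\dim\D(E)\leq\dim\mathcal V(E_1\cup E_2)+\dim\mathcal U(E_1\cap E_2).
\]
So $\Delta_s(\D)=o(n)$ for all $s<1/4$. Now use only rows of the form $(\mathbf u,\mathbf u)$. The proof of Theorem \ref{thm:lb} gives constrained arrays of limiting rate at least $\frac12L_d(15/16)$, which exceeds $1.5/(d+15)$ by \eqref{eq:L2} with $\ell=15$. In contrast, \eqref{eq:g} with $B=d+1$ gives $(d+1)L_d(3/4)\leq\max_{\ell\geq0}(\log(\ell+1)-\ell/4)<1.34$.
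\end{remark}

\section{Conclusion}
\label{sec:conc}
We determined the asymptotic rate of the $(1,\infty)$-RLL subcodes of RM codes at every rate $R$. For every $d$, we determined the rate of the $(d,\infty)$-RLL subcodes when $R\geq R_d^+$, and the best rate of linear subcodes at all $R$.

For $d\geq2$ and $R<R_d^+$, we have proved only upper and lower bounds. We conjecture that $\rho_m^{(d)}\to L_d(R)$ in this range too. By the remark above, a proof for all $d$ must use more about RM codes than their performance on the BEC. It would also be useful to have efficient encoders for the non-linear subcodes, whose sizes we obtained by counting.

\appendices
\section{Proof of Inequality \eqref{eq:scalar}}
\label{app:scalar}
Put $x=a^2$, $y=b^2$, and $z=c^2$. The squared norm $\Lambda$ is the larger root of $\Lambda^2-(x+y+z)\Lambda+yz=0$. It is symmetric in $y$ and $z$, and equals
\[
\Lambda=\frac12\left(x+y+z+\sqrt{(z+x-y)^2+4xy}\right).
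\]
For fixed $x$ and $y$, this is a convex, non-decreasing function of $z$. The right side of \eqref{eq:scalar} is constant for $z\in[0,1-x]$ and concave for $z\in[1-x,1]$. It is thus enough to consider $z\in\{1-x,1\}$ and, by the same argument, $y\in\{1-x,1\}$. Up to symmetry, there are three cases. We use the facts that $\varphi^2=2^{1+\sigma}$ and $\sigma<\sqrt3/4<1/2$.

\emph{Case 1: $y=z=1-x$.} The right side of \eqref{eq:scalar} is $2^{1-\sigma}>\sqrt2$. By the Cauchy-Schwarz inequality,
\[
\Lambda=\frac14\left(\sqrt x+\sqrt{4-3x}\right)^2\leq\frac14\left(\frac13+1\right)\bigl(3x+(4-3x)\bigr)=\frac43<\sqrt2.
\]

\emph{Case 2: $y=1$ and $z=1-x$.} Here
\[
\Lambda=1+\sqrt x\leq2\left(\frac{1+x}2\right)^{1/2}\leq2\left(\frac{1+x}2\right)^\sigma,
\]
and the last expression is the right side of \eqref{eq:scalar}.

\emph{Case 3: $y=z=1$.} Now $\sqrt\Lambda=(\sqrt x+\sqrt{x+4})/2$, and we must show that
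\[
h(x):=\ln\frac{\sqrt x+\sqrt{x+4}}{2\varphi}-\sigma\ln\frac{1+x}2\leq0.
\]
Since $4(1+x)^2-3x(x+4)=(2-x)^2\geq0$, we have, for $0<x\leq1$,
\[
h'(x)=\frac1{2\sqrt{x(x+4)}}-\frac\sigma{1+x}\geq\frac{\sqrt3/4-\sigma}{1+x}>0.
\]
As $h$ is continuous on $[0,1]$ and $h(1)=0$, the inequality follows.

\section{Proof of Inequality \eqref{eq:threshold}}
\label{app:threshold}
Let $\lambda=2^{\kappa_d}$ and $\theta=1-\lambda^{-(2d+1)}$. Since $\lambda^{d+1}=\lambda^d+1>2$, we have $1/2<\theta<1$. Generate $X_1,X_2,\ldots$ by concatenating independent phrases, each equal to $0$ with probability $\lambda^{-1}$, and to a $1$ followed by $d$ $0$s with probability $\lambda^{-(d+1)}$. Every word of $S_d([B])$ is a prefix of a concatenation of phrases of total length at most $B+d$. So it occurs as $(X_1,\ldots,X_B)$ with probability at least $\lambda^{-(B+d)}$.

For a finite set $Y$, let $q(Y):=\Pr[X_i=0\text{ for all }i\in Y]$. Given any past, the next symbol is $0$ with probability at least $\lambda^{-1}$. If none of the preceding $d$ symbols is a $1$, the next symbol is $1$ with probability $\lambda^{-(d+1)}$. Therefore, if $v$ exceeds every element of $Y$,
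\[
q(Y)-q(Y\cup\{v\})\geq\lambda^{-(2d+1)}\,q(Y\cap[v-d-1])\geq\lambda^{-(2d+1)}\,q(Y).
\]
By induction, $q(Y)\leq\theta^{|Y|}$. Taking $Y=[B]\setminus I$ gives $|S_d(I)|\leq\lambda^{B+d}\theta^{B-|I|}$ for all $I\subseteq[B]$.

With $t=-\log\theta\in(0,1)$, this says that $g_B(t)\leq(B+d)\kappa_d-tB$. Hence $L_d(1-t)\leq\kappa_d-t$, and so $R_d\leq1-t$. Thus $2^{R_d-1}\leq\theta$, which is \eqref{eq:threshold}.

\end{document}
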